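\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\ls}{\mathsf{L}}
\newcommand{\Mult}{\mathrm{Mult}}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\bq}{{\boldsymbol q}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\bG}{{\boldsymbol G}}
\newcommand{\bU}{{\boldsymbol U}}
\newcommand{\bX}{{\boldsymbol X}}
\newcommand{\bY}{{\boldsymbol Y}}
\newcommand{\bxi}{{\boldsymbol \xi}}
\newcommand{\btau}{{\boldsymbol \tau}}
\newcommand{\btheta}{{\boldsymbol \theta}}
\newcommand{\bfeta}{{\boldsymbol \eta}}
\newcommand{\bzero}{{\boldsymbol 0}}
\newcommand{\cond}{\,\vert\,\btheta}
\renewcommand{\leq}{\leqslant}
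\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Co}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newtheorem{As}[Th]{Assumption}

\title{Randomized Test Statistics via the Reciprocal Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Puchkin and Ulyanov proved that, for most realizations of the random weights, a randomized phi-divergence test statistic is within $O((\log n)^4/n)$ of the chi-squared law in the Kolmogorov distance. We give a short proof of their theorem. After one passes to the reciprocal of the statistic, its cubic term becomes an independent centered shift of the reciprocal radius of a Gaussian vector, and a second-order Taylor expansion finishes the argument. The proof also removes all the $\log n$ factors, as these authors conjectured.
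\end{abstract}

\section{Introduction}

This paper concerns the accuracy of the chi-squared approximation in goodness-of-fit testing. Suppose that $n$ independent observations fall into $r$ cells, and a statistician wants to check whether the cell probabilities are equal to $p_1, \dots, p_r$. The usual procedure compares a phi-divergence statistic, such as Pearson's or the log-likelihood ratio, with a quantile of $\chi^2(r-1)$. The true level of this test differs from the nominal one by at most the Kolmogorov distance between the null distribution of the statistic and $\chi^2(r-1)$. The cell counts live on a lattice, so this distance can be as large as $n^{-1/2}$ in order.

Puchkin and Ulyanov \cite{pu23} proposed to destroy the lattice structure by giving the observations random weights. Their main result \cite[Theorem 4.3]{pu23} says that the Kolmogorov distance then drops to $O((\log n)^4/n)$ for most weights. The difficulty is that a phi-divergence statistic differs from a quadratic form by a cubic term of order $n^{-1/2}$. One has to show that this term changes the distribution function by only about $1/n$, uniformly in the threshold.

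We do this by inverting the statistic. If $\rho$ is the length of the standardized data vector and $\btau$ is its direction, then, schematically,
\[
  \ct = \rho^2 + 2\alpha(\btau)\rho^3 + O(\rho^4/n)
  \quad\text{turns into}\quad
  \frac1\ct = \left(\frac1\rho - \alpha(\btau)\right)^2 + O(1/n),
\]
where $\alpha$ is an odd function of order $n^{-1/2}$. In the second formula, neither the perturbation nor the error bound depends on $\rho$. For a Gaussian vector, $\alpha(\btau)$ is centered and independent of $1/\rho$, and $1/\rho$ has a Lipschitz density. The shift therefore has only a second-order effect, at all thresholds at once.

The passage to a Gaussian vector uses the same external result as \cite{pu23}, a multivariate version of a theorem of Klartag and Sodin \cite{ks12}. It is the only result we quote without proof, apart from textbook facts.

\begin{Th}[Ayvazyan and Ulyanov {\cite[Theorem 1]{au23}}]
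\label{th:au}
For each $d \geq 1$ there is a constant $C_d$ with the following property. Take i.i.d.\ centered random vectors $\bxi_1, \dots, \bxi_n$ in $\R^d$ with identity covariance and $\E\|\bxi_1\|^4 < \infty$, an independent vector $\btheta$ uniform on $\cs^{n-1}$, and $\delta \in (0, 1/2]$. With probability at least $1 - \delta$ over $\btheta$, every convex Borel set $B \subset \R^d$ satisfies
\begin{equation}
  \label{eq:au}
  \left| \p\left( \sum_{i=1}^n \theta_i \bxi_i \in B \,\Big\vert\, \btheta \right) - \p(\bG \in B) \right|
  \leq \frac{C_d \, \E\|\bxi_1\|^4 \log^2(1/\delta)}{n},
\end{equation}
where $\bG \sim \N(\bzero, I_d)$.
\end{Th}

The range of $\delta$ is discussed in Remark \ref{rem:delta}. Section \ref{sec:related} reviews earlier work and identifies what we borrow from it. In Section \ref{sec:main}, we define the randomized statistic, state our bound (Theorem \ref{th:main}), and recover the theorem of Puchkin and Ulyanov (Corollary \ref{co:pu}). Both statements are proved in Section \ref{sec:proofs}.

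\subsection*{Notation}

Vectors are set in bold, $\|\cdot\|$ is the Euclidean norm, $\cs^{n-1}$ is the unit sphere in $\R^n$, and $u_+ = \max\{u, 0\}$. We fix $r \geq 2$ and a probability vector $\bp = (p_1, \dots, p_r)$ whose smallest entry $p_{\min}$ is positive. The letter $Z$ always denotes a $\chi^2(r-1)$ random variable. The sign $\lesssim$ hides an absolute constant.

\section{Related work}
\label{sec:related}

\subsection{Phi-divergence test statistics}

For multinomial counts $\bY \sim \Mult(n, \bp)$, the classical phi-divergence statistic is
\[
  T_\phi = \frac{2n}{\phi''(1)} \sum_{j=1}^r p_j \, \phi\left( \frac{Y_j}{n p_j} \right),
\]
where $\phi(1) = \phi'(1) = 0$ and $\phi''(1) > 0$.

\begin{Ex}
\label{ex:power}
The power divergence statistics of Cressie and Read \cite{cr84} correspond to the functions $\phi_\lambda$ with $\phi_\lambda''(u) = u^{\lambda - 1}$, $\lambda \in \R$. Pearson's statistic has $\lambda = 1$, and the log-likelihood ratio has $\lambda = 0$.
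\end{Ex}

Kolmogorov bounds for $T_\phi$ come from counting lattice points. For Pearson's statistic, G\"otze and Ulyanov \cite{gu03} obtained the rate $O(1/n)$ when $r \geq 6$, and $O(n^{-1+1/r})$ for smaller $r$. For general $\lambda$, Ulyanov and Zubov \cite{uz09} and Assylbekov \cite{a10} proved rates between $n^{-1/2}$ and $n^{-1}$. With smooth test functions in place of indicators, Stein's method gives $O(1/n)$ for every $r$ \cite{gpr17, g22}.

It has long been known that odd terms of order $n^{-1/2}$ cancel in chi-squared approximations. Chandra and Ghosh \cite{cg79} showed that, under suitable conditions, perturbed chi-squared variables have asymptotic expansions in powers of $1/n$. A related parity argument appears in \cite{bh88}.

\subsection{Randomized test statistics}

The paper \cite{pu23} treats two families of statistics. Its rank-based statistics are exact squared norms, so Theorem \ref{th:au} applies to them directly. For phi-divergences, the proof in \cite{pu23} is the only one we know. It bounds the Taylor remainder with Bernstein's inequality and applies Theorem \ref{th:au} to the cubic Taylor polynomial. It then splits the thresholds into three ranges and, in the main range, solves a cubic inequality for the Gaussian radius, separately for each sign of the leading coefficient. Finally, it absorbs the remainder using an anti-concentration inequality from \cite{gnsu19}.

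We keep three ideas from \cite{pu23}: the use of Theorem \ref{th:au} on a box where the function is convex, polar coordinates, and the oddness of the cubic term. The fact that an independent centered shift affects a smooth distribution function only to second order is also standard. The step we have not seen before is the passage to the reciprocal. It replaces the concentration bound for the remainder, the case analysis, the cubic inequality, and the anti-concentration inequality. It also covers $r = 2$, where the linear anti-concentration bound used in \cite{pu23} is unavailable because the density of $\chi^2(1)$ is unbounded.

\section{Randomized phi-divergence test statistics}
\label{sec:main}

We recall the construction from \cite{pu23}. Let $\bfeta_1, \dots, \bfeta_n$ be i.i.d.\ $\Mult(1, \bp)$ vectors, and let $\btheta$ be uniform on $\cs^{n-1}$ and independent of them. Put
\[
  \bX^\btheta = \sum_{i=1}^n \theta_i (\bfeta_i - \bp),
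  \qquad
  \ct_\phi = \frac{2n}{\phi''(1)} \sum_{j=1}^r p_j \, \phi\left( 1 + \frac{X_j^\btheta}{\sqrt n \, p_j} \right).
\]
Equal weights $\theta_i = n^{-1/2}$ would give back $T_\phi$. Our hypothesis on $\phi$ is the same as in \cite{pu23}.

\begin{As}
\label{as:phi}
For some $\Delta > 0$ and $\ls \geq 0$, the function $\phi$ has an $\ls$-Lipschitz third derivative on $[1 - \Delta, 1 + \Delta]$. Moreover, $\phi(1) = \phi'(1) = 0$ and $\phi''(1) > 0$.
\end{As}

Outside this interval, $\phi$ may be any Borel function with values in $(-\infty, +\infty]$. In particular, it does not matter how $\phi$ is defined for negative arguments. The bounds are expressed through
\[
  a = \frac{\phi'''(1)}{\phi''(1)},
  \qquad
  \ell = \frac{\ls}{\phi''(1)},
  \qquad
  b = a^2 + \ell,
  \qquad
  S = \sum_{j=1}^r \frac1{p_j} \leq \frac r{p_{\min}}.
\]

\begin{Th}
\label{th:main}
Suppose that Assumption \ref{as:phi} holds, $n \geq 1$, and $\delta \in (0, 1/2]$. Then, with probability at least $1 - \delta$ over $\btheta$,
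\begin{equation}
  \label{eq:main}
  \sup_{t \in \R} \left| \p(\ct_\phi > t \cond) - \p(Z > t) \right|
  \leq \left( 2 C_{r-1} \log^2(1/\delta) + 14 b \right) \frac Sn + 2 \sum_{j=1}^r e^{-n p_j \Delta^2/2},
\end{equation}
where $C_{r-1}$ is the constant from Theorem \ref{th:au}.
\end{Th}

The theorem of Puchkin and Ulyanov imposes three conditions on $n$. One is $5 \log n \leq 2 p_{\min} \Delta \sqrt n$, and another forces $n \geq 16 r^3$. The next statement therefore contains their theorem.

\begin{Co}
\label{co:pu}
In the setting of Theorem \ref{th:main}, let $n \geq 3$ and $5 \log n \leq 2 p_{\min} \Delta \sqrt n$. Then, with probability at least $1 - \delta$ over $\btheta$,
\begin{equation}
  \label{eq:logfree}
  \sup_{t \in \R} \left| \p(\ct_\phi > t \cond) - \p(Z > t) \right|
  \leq \left( 3 C_{r-1} \log^2(1/\delta) + 14 b \right) \frac r{n p_{\min}}.
\end{equation}
In particular, as asserted in \cite[Theorem 4.3]{pu23}, the left-hand side is
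\begin{equation}
  \label{eq:pu}
  \lesssim \left( \frac{\phi'''(1)}{\phi''(1)} \right)^2 \frac{r^{3/2} + (\log n)^{3/2}}{n p_{\min}}
  + \frac{C_{r-1} r \log^2(1/\delta)}{n p_{\min}}
  + \frac{\ls \sqrt r (\log n)^4}{\phi''(1) \, n p_{\min}^3}.
\end{equation}
\end{Co}

\begin{Rem}
The bound \eqref{eq:logfree} has no $\log n$ factors, which confirms the conjecture in \cite[Remark 4.5]{pu23}. It applies to every power divergence statistic. Indeed, the function $\phi_\lambda$ from Example \ref{ex:power} has $a = \lambda - 1$ and satisfies Assumption \ref{as:phi} with $\Delta = 1/2$ and $\ls = 2^{|\lambda - 3|} |(\lambda - 1)(\lambda - 2)|$.
\end{Rem}

\begin{Rem}
\label{rem:delta}
The inequalities \eqref{eq:au} and \eqref{eq:pu} are printed in \cite{au23, pu23} for all $\delta \in (0, 1)$, but $\delta$ has to stay away from $1$. For Pearson's statistic, the expression \eqref{eq:pu} tends to zero as $\delta \to 1$. On the other hand, for every $\btheta$ the conditional law of $\ct_\phi$ has an atom of mass at least $r^{-n}$, so the Kolmogorov distance is at least $r^{-n}/2$. The same atom rules out \eqref{eq:au} as $\delta \to 1$. The cutoff $1/2$ plays no role in our proofs: they work for every $\delta$ for which \eqref{eq:au} is valid. For $\delta > 1/2$, one can always use the bound for $\delta = 1/2$.
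\end{Rem}

The proof of Theorem \ref{th:main} has four steps. Step 1 applies Theorem \ref{th:au} to the sublevel sets of the statistic itself. Step 2 expands the reciprocal of the statistic, and Step 3 bounds the second derivative of the tail function of the reciprocal Gaussian radius. Step 4 combines them by Taylor's formula.

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:main}}

\noindent{\bf Step 1.}\quad
We first reduce the problem to a Gaussian one. Let $\bq = (\sqrt{p_1}, \dots, \sqrt{p_r})^\top$, and let $H$ be the hyperplane orthogonal to $\bq$. Its dimension is $d = r - 1$. The vectors $\bxi_i$ with coordinates $(\eta_{ij} - p_j)/\sqrt{p_j}$ are centered and lie in $H$. Their covariance $I_r - \bq\bq^\top$ is the identity on $H$. If the first observation falls into cell $j$, then $\|\bxi_1\|^2 = p_j^{-1} - 1$. Hence $\E\|\bxi_1\|^4 \leq S$.

Put $\bU = \sum_i \theta_i \bxi_i$, and let $\bG$ be a standard Gaussian vector in $H$, so that $G_j \sim \N(0, 1 - p_j)$. By Theorem \ref{th:au} in $H$, with probability at least $1 - \delta$ over $\btheta$,
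\begin{equation}
  \label{eq:convex}
  \left| \p(\bU \in B \cond) - \p(\bG \in B) \right| \leq \varepsilon := \frac{C_{r-1} S \log^2(1/\delta)}{n}
  \quad \text{for all convex Borel $B \subset \R^r$.}
\end{equation}
Fix such a $\btheta$. We have $\ct_\phi = g(\bU)$, where
\[
  g(\bx) = \sum_{j=1}^r n p_j \, h\left( \frac{x_j}{\sqrt{n p_j}} \right),
  \qquad
  h(u) = \frac{2\phi(1 + u)}{\phi''(1)}.
\]
Let $\kappa = \min\{\Delta, 1/(3\sqrt b)\}$, with $\kappa = \Delta$ if $b = 0$, and consider the box
\[
  K = \left\{ \bx \in \R^r : |x_j| \leq \kappa \sqrt{n p_j} \text{ for all } j \right\}.
\]
For $|u| \leq \kappa$, Assumption \ref{as:phi} gives $|h'''(u) - 2a| \leq 2\ell|u|$. Integrating, we get
\begin{equation}
  \label{eq:taylor}
  \left| h''(u) - 2 - 2au \right| \leq \ell u^2,
  \qquad
  \left| h(u) - u^2 - \frac{a u^3}3 \right| \leq \frac{\ell u^4}{12}.
\end{equation}
In particular, $h''(u) \geq 2 - 2/3 - 1/9 > 1$. Thus $g$ is convex on $K$, and $g(\bx) \geq \|\bx\|^2/2$ there. The sets $A_t = \{\bx \in K : g(\bx) \leq t\}$ are therefore closed and convex. Write $\omega = \p(\bG \notin K)$. Applying \eqref{eq:convex} to $A_t$ and to $K$, we obtain
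\begin{equation}
  \label{eq:reduction}
  \p(\bG \in A_t) - \varepsilon \leq \p(\ct_\phi \leq t \cond) \leq \p(\bG \in A_t) + \omega + 2\varepsilon.
\end{equation}
The Gaussian tail bound and Markov's inequality give
\begin{equation}
  \label{eq:omega}
  \omega \leq \sum_{j=1}^r \left[ \p\left( |G_j| > \Delta\sqrt{n p_j} \right) + \p\left( 9 b G_j^2 > n p_j \right) \right]
  \leq 2 \sum_{j=1}^r e^{-n p_j \Delta^2/2} + \frac{9bS}n.
\end{equation}

\medskip

\noindent{\bf Step 2.}\quad
We now expand $1/g$ in polar coordinates. For a unit vector $\btau$, define
\[
  \alpha = \alpha(\btau) = \frac a6 \sum_{j=1}^r \frac{\tau_j^3}{\sqrt{n p_j}},
  \qquad
  \beta = \beta(\btau) = b \sum_{j=1}^r \frac{\tau_j^4}{n p_j}.
\]
The function $\alpha$ is odd and $\beta$ is even. By the Cauchy--Schwarz inequality,
\begin{equation}
  \label{eq:cs}
  \sqrt b \sum_{j=1}^r \frac{|\tau_j|^3}{\sqrt{n p_j}} \leq \sqrt\beta,
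  \qquad \text{and hence} \qquad
  \alpha^2 \leq \frac\beta{36}.
\end{equation}

\begin{Lem}
\label{lem:reciprocal}
If $\bx = \rho\btau \in K$ with $\rho > 0$ and $\|\btau\| = 1$, then $1/\rho > \alpha$ and
\[
  \left| \frac1{g(\bx)} - \left( \frac1\rho - \alpha \right)^2 \right| \leq \beta.
\]
\end{Lem}

\begin{proof}
Since $\rho|\tau_j| \leq \kappa\sqrt{n p_j}$, we have $\rho|\alpha| \leq |a|\kappa/6 < 1$, which is the first claim. For $|u| \leq \kappa$, the second inequality in \eqref{eq:taylor} implies
\[
  |h(u) - u^2| \leq \left( \frac{|a|}3 + \frac{\ell\kappa}{12} \right) |u|^3 \leq \frac{\sqrt b}2 \, |u|^3.
\]
Put $w = g(\bx) - \rho^2$. Take $u = x_j/\sqrt{n p_j}$ in these two inequalities, multiply by $n p_j$, and sum over $j$. In view of \eqref{eq:cs}, this gives
\[
  |w - 2\alpha\rho^3| \leq \frac{\beta\rho^4}{12},
  \qquad
  |w| \leq \frac{\sqrt\beta \, \rho^3}2.
\]
The identity $1/g = 1/\rho^2 - w/\rho^4 + w^2/(\rho^4 g)$ and the bound $g(\bx) \geq \rho^2/2$ now yield
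\[
  \left| \frac1{g(\bx)} - \left( \frac1\rho - \alpha \right)^2 \right|
  = \left| \frac{2\alpha\rho^3 - w}{\rho^4} + \frac{w^2}{\rho^4 g(\bx)} - \alpha^2 \right|
  \leq \frac\beta{12} + \frac\beta2 + \frac\beta{36}
  \leq \beta.
  \qedhere
\]
\end{proof}

\medskip

\noindent{\bf Step 3.}\quad
From now on, $\rho = \|\bG\|$ and $\btau = \bG/\|\bG\|$. These are independent, $\btau$ has the same law as $-\btau$, and $\rho^2 \sim \chi^2(d)$. Set
\[
  m = \E\rho^4 = d(d+2),
  \qquad
  \Psi(y) = \p(1/\rho \geq y), \quad y \in \R.
\]

\begin{Lem}
\label{lem:psi}
The function $\Psi$ is twice continuously differentiable on $\R$, $\Psi'(0) = 0$, and $|\Psi''| \leq 3m$.
\end{Lem}

\begin{proof}
Let $f_k(s) = c_k s^{k/2 - 1} e^{-s/2}$ be the density of $\chi^2(k)$, and recall that $s^2 f_d(s) = m f_{d+4}(s)$. For $y \leq 0$, we have $\Psi(y) = 1$. For $y > 0$ and $s = y^{-2}$, differentiating $\Psi(y) = \p(\rho^2 \leq y^{-2})$ gives
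\[
  \Psi'(y) = -2 c_d \, y^{-d-1} e^{-1/(2y^2)},
  \qquad
  \Psi''(y) = 2(d + 1 - s) \, s^2 f_d(s) = 2m (d + 1 - s) f_{d+4}(s).
\]
Both derivatives tend to zero as $y \downarrow 0$, which proves the first two claims.

The density $f_{d+4}$ is unimodal with mode $d + 2$, so it is at least $f_{d+4}(s)$ on the interval between $s$ and $d + 2$. Its integral over that interval is at most one, so $|d + 2 - s| f_{d+4}(s) \leq 1$. Also, $f_{d+4} = f_2 * f_{d+2} \leq \sup f_2 = 1/2$. Hence $|\Psi''| \leq 2m(1 + 1/2) = 3m$.
\end{proof}

\medskip

\noindent{\bf Step 4.}\quad
It remains to compare $\p(\bG \in A_t)$ with $\p(Z \leq t)$. Both vanish for $t \leq 0$, because then $A_t \subset \{\bzero\}$. For $t > 0$, put
\[
  y = t^{-1/2},
  \qquad
  y_\pm = \sqrt{(y^2 \pm \beta)_+},
\]
so that $\Psi(y) = \p(Z \leq t)$. By Lemma \ref{lem:reciprocal}, on the event $\{\bG \in K, \ \bG \neq \bzero\}$,
\[
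  1/\rho \geq y_+ + \alpha
  \quad \Longrightarrow \quad
  g(\bG) \leq t
  \quad \Longrightarrow \quad
  1/\rho \geq y_- + \alpha.
\]
The variables $\alpha$ and $y_\pm$ depend only on $\btau$, so they are independent of $\rho$. Therefore
\begin{equation}
  \label{eq:sandwich}
  \E\Psi(y_+ + \alpha) - \omega \leq \p(\bG \in A_t) \leq \E\Psi(y_- + \alpha).
\end{equation}
Lemma \ref{lem:psi}, together with its consequence $|\Psi'(v)| \leq 3m|v|$, gives
\begin{align*}
  \left| \Psi(y_\pm + \alpha) - \Psi(y_\pm) - \alpha\Psi'(y_\pm) \right|
  &\leq \frac{3m}2 \, \alpha^2 \leq \frac{m\beta}{24},
  \\
  \left| \Psi(y_\pm) - \Psi(y) \right|
  &\leq \frac{3m}2 \left| y_\pm^2 - y^2 \right| \leq \frac{3m\beta}2.
\end{align*}
The linear term $\alpha\Psi'(y_\pm)$ is a bounded odd function of $\btau$, so its expectation is zero. Using the independence of $\rho$ and $\btau$ once more,
\[
  m \, \E\beta = \E(\rho^4\beta) = b \sum_{j=1}^r \frac{\E G_j^4}{n p_j} \leq \frac{3bS}n.
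\]
Consequently,
\begin{equation}
  \label{eq:gauss}
  \left| \E\Psi(y_\pm + \alpha) - \p(Z \leq t) \right|
  \leq \left( \frac1{24} + \frac32 \right) \frac{3bS}n
  \leq \frac{5bS}n.
\end{equation}
Combining \eqref{eq:reduction}, \eqref{eq:sandwich}, and \eqref{eq:gauss}, we find that, for every $t \in \R$,
\[
  \left| \p(\ct_\phi \leq t \cond) - \p(Z \leq t) \right| \leq 2\varepsilon + \omega + \frac{5bS}n.
\]
Together with \eqref{eq:omega}, this is \eqref{eq:main}. \qed

\subsection{Proof of Corollary \ref{co:pu}}

We show that the exponential term in \eqref{eq:main} is at most $\varepsilon$. Since $p_{\min} \leq 1/r$ and $n \geq 3$, the condition on $\Delta$ gives
\[
  \frac{n p_j \Delta^2}2 \geq \frac{25 (\log n)^2}{8 p_{\min}} \geq 2r \log n.
\]
The exponential term is thus at most $2r n^{-2r} \leq 4r/(4^r n) \leq 1/(rn)$.

Next, apply \eqref{eq:convex} to a sample of size one. Then $\bU = \pm\bxi_1$ has an atom of mass at least $1/r$, and a single point is a convex set of Gaussian measure zero. Hence $C_{r-1} S \log^2(1/\delta) \geq 1/r$, which means that $1/(rn) \leq \varepsilon$ for every $n$. As $S \leq r/p_{\min}$, the bound \eqref{eq:logfree} follows.

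Finally, recall that $b = a^2 + \ell$. The inequalities $r \leq r^{3/2}$ and $r \leq 1/p_{\min} \leq \sqrt r (\log n)^4 / p_{\min}^2$ turn \eqref{eq:logfree} into \eqref{eq:pu}. \qed

\end{document}
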